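\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\zm}{\bar z}
\newcommand{\pb}{\bar p}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{The Gibbs phase rule for the non-symmetric continuum Widom-Rowlinson model with random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high-activity phase diagram of the continuum Widom-Rowlinson model in $\R^d$, $d\ge2$, with $q$ colours, each having its own activity $z_i$ and its own law of radii $Q_i$. No symmetry is assumed and the radii may be unbounded. We only require $\int r^dQ_i(dr)<\infty$, which is necessary, and $\sum_iQ_i(\{0\})<1$. We prove that every ergodic Widom-Rowlinson measure consists of a sea of one colour with small islands, and that the Gibbs phase rule holds: after a bi-Lipschitz change of the activities, the colours which can form the sea are exactly those of maximal activity. In particular $q$ phases coexist along a curve, which answers a question left open by Dereudre and Houdebert. If $Q_i([r,\infty[)=o(r^{-d}/\log r)$, there is at most one phase with a sea of colour $i$. We show by an example that $o$ cannot be replaced by $O$. The proofs rest on a Peierls estimate which needs neither a symmetry nor a cluster expansion.
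\end{abstract}

\section{Introduction}

This paper is about the continuum Widom-Rowlinson model in $\R^d$ with $q$ colours and random radii. Colour $i$ has an activity $z_i>0$ and a law of radii $Q_i$. The model is obtained from $q$ independent Poisson Boolean models with these parameters by forbidding overlaps between balls of different colours. Its stationary Gibbs measures form a simplex $WR(\bz)$, and the problem is to describe this simplex as a function of $\bz=(z_1,\dots,z_q)$.

Widom and Rowlinson \cite{WR} introduced the case of two colours and a fixed radius, and Ruelle \cite{Ru} proved that it has two phases at high activity. Proofs based on a random cluster representation were given in \cite{CCK,GH}, and Houdebert \cite{H18} extended them to unbounded radii with a finite $d$-th moment. These arguments exchange the colours inside a droplet or a cluster, so they need an interaction which is symmetric in the colours. This is also the setting of \cite{H19,DH21}, where the activities may differ.

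When the laws $Q_i$ differ there is no such symmetry, and the activities at which phases coexist are themselves unknown. For deterministic radii, Bricmont, Kuroda and Lebowitz \cite{BKL} obtained the coexistence of $q$ phases by extending Pirogov-Sinai theory \cite{PS,Za} to the continuum. See also \cite{MSS}, and \cite{DR} for a recent adaptation to other point processes. Dereudre and Houdebert \cite[Section 3.2]{DH} left open whether this result persists for random radii. They expected that it does for bounded radii, and they regarded unbounded radii as a serious obstacle. Indeed, a large ball couples all the islands that it could meet. Cluster expansions, including those for interactions of infinite range \cite{Pa}, need such couplings to decay fast. With only a $d$-th moment, the induced attraction between two distant islands need not even be integrable.

We answer this question for all laws with a finite $d$-th moment, provided that their atoms at $0$ have total mass less than one. We first show that, at high activity, every ergodic measure has a sea of a single colour. We then obtain the whole phase diagram: the activities at which $k$ prescribed colours can form the sea make up a Lipschitz manifold of codimension $k-1$. The moment condition cannot be weakened. To our knowledge, coexistence is new even for two colours with general bounded radii.

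We next ask whether the colour of the sea determines the phase. It does if $Q_i([r,\infty[)=o(r^{-d}/\log r)$, and this gives a complete list of the stationary Gibbs measures. In general it does not. We construct an integrable law with tail $O(r^{-d}/\log r)$ for which two phases with the same sea coexist at arbitrarily large activities. In one of them very large balls keep the islands out, and in the other the islands keep these balls out.

The main step is a bound on the probability of any given set of defects, valid for every stationary Gibbs measure. It has the form of a chessboard estimate \cite{FILS}, although no reflection positivity is used. Its outline follows Zahradn\'ik \cite{Za}: we bound a restricted partition function for each colour, and then all partition functions by induction on the volume. The difference lies in the first bound, which we derive from the generalised H\"older inequality of Finner \cite{Fi} instead of an expansion. The large balls then enter only through the mean number of them which meet a boundary, and the $d$-th moment controls exactly this number. For uniqueness we combine the disagreement percolation of van den Berg \cite{vdB} with the multiscale argument of Gou\'er\'e \cite{Go}.

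Section \ref{s2} contains the definitions and two general lemmas. The results are stated in Section \ref{s3}. Sections \ref{s4} to \ref{s7} prove Theorems \ref{t1} to \ref{t4}, in this order.

\section{Preliminaries}\label{s2}
\subsection{Space}
Fix $d\ge2$ and $q\ge2$. A \emph{ball} is a triple $(x,r,i)\in\R^d\times\R^+\times\{1,\dots,q\}$ made of a centre, a radius and a colour. In geometric statements it stands for the closed ball $B(x,r)$. A configuration $\omega$ is a set of balls with finitely many centres in each bounded set. We write $\omega^i$ for its balls of colour $i$, $\omega_\Lambda$ for those centred in $\Lambda$, and $L(\omega)$ for the union of its balls. A configuration is \emph{authorized}, written $\omega\in\A$, if balls of different colours are disjoint. Subsets of authorized configurations are authorized. The symbol $|\cdot|$ denotes volume or cardinality, and $\|\cdot\|$ is the sup norm.

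Throughout the paper the probability measures $Q_1,\dots,Q_q$ on $\R^+$ satisfy
\begin{equation}\label{H}
\int r^d\,Q_i(dr)<\infty\quad\text{for all }i,\qquad\qquad\sum_{i=1}^qQ_i(\{0\})<1 .
\end{equation}
The positive constants $c,C,z_0$ depend only on $d$, $q$ and these laws.

\subsection{Poisson point processes}
For $\bz\in\,]0,\infty[^q$ let $\zm=\max_iz_i$ and $\lambda=\sum_iz_i\,dx\otimes Q_i\otimes\delta_i$. If $A$ is a set of balls with $\lambda(A)<\infty$, let $\mu_A$ be $e^{\lambda(A)}$ times the law of the Poisson process with intensity $\lambda$ on $A$. This measure gives mass one to the empty configuration, and it factorises over disjoint sets. The \emph{weight} of an event $F$ is $\mu_A(\A\cap F)$, and $Z(A)=\mu_A(\A)$. For disjoint $A$ and $A'$,
\begin{equation}\label{sub}
1\le Z(A)\le Z(A\cup A')\le Z(A)Z(A')\le Z(A)e^{\lambda(A')}.
\end{equation}
We write $\mu_\Lambda$ and $Z(\Lambda)$ when $A$ is the set of balls centred in $\Lambda\subset\R^d$.

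\subsection{Widom-Rowlinson measures}
\begin{definition}
A stationary probability measure $P$ on $\A$ belongs to $WR(\bz)$ if, for every bounded Borel set $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ is proportional to $\1_\A(\,\cdot\cup\omega_{\Lambda^c})\,\mu_\Lambda$.
\end{definition}
The set $WR(\bz)$ is not empty \cite[Theorem 1]{DH}, and each of its elements is a mixture of ergodic ones \cite[Chapter 14]{Ge}. The definition and the Mecke formula give the Georgii-Nguyen-Zessin equation \cite{NZ}: for $F\ge0$ and $\mathbf X=(X_1,\dots,X_n)$,
\begin{equation}\label{gnz}
\int\sum_{X_1,\dots,X_n\in\omega\ \text{distinct}}F(\mathbf X,\omega\setminus\mathbf X)\,P(d\omega)=\iint F(\mathbf X,\omega)\1_\A(\omega\cup\mathbf X)\,P(d\omega)\lambda^{\otimes n}(d\mathbf X).
\end{equation}
In particular the intensity measure of $P$ is at most $\lambda$.

\subsection{Pressure}
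By \eqref{sub}, the limit $p=p(\bz)=\lim|\Lambda_n|^{-1}\log Z(\Lambda_n)$ exists along cubes $\Lambda_n$ whose side tends to infinity. Keeping only one colour shows that $p\ge\zm$. The following two lemmas are of a standard kind and are proved in Section \ref{lem}.

\begin{lemma}\label{jen}
Let $P\in WR(\bz)$ and let $g_n$ be a $P$-integrable function of $\omega_{\Lambda_n}$. Then
\[
\int g_n\,dP\le\log\int_\A e^{g_n}d\mu_{\Lambda_n}-p\,|\Lambda_n|+o(|\Lambda_n|).
\]
\end{lemma}

\begin{lemma}\label{cpt}
Let $\bz^{(n)}\to\bz$ in $]0,\infty[^q$ and $P_n\in WR(\bz^{(n)})$. There is $P\in WR(\bz)$ such that, along a subsequence, $\int f\,dP_n\to\int f\,dP$ for every bounded measurable local function $f$.
\end{lemma}

\section{Results}\label{s3}
\subsection{Ordering at high activity}
\begin{definition}
An \emph{$i$-phase} is an ergodic Widom-Rowlinson measure under which, almost surely, $L(\omega^i)$ contains a connected set whose complement has only bounded components. Colour $i$ is \emph{stable} at $\bz$ if $WR(\bz)$ contains an $i$-phase. The set of stable colours is denoted by $\St(\bz)$.
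\end{definition}
In an $i$-phase colour $i$ percolates and the others do not. Phases of different colours are therefore mutually singular.

\begin{theorem}\label{t1}
There exist $c$ and $z_0$ such that, if $\zm\ge z_0$, every ergodic $P\in WR(\bz)$ is an $i$-phase for some $i$. Moreover:
\begin{enumerate}
\item for $s\ge0$, the origin lies in a component of $\R^d\setminus L(\omega^i)$ of diameter at least $s$ with probability at most $e^{-c\zm(1+s)}$;
\item the mean number $\rho_j$ of centres of colour $j$ per unit volume satisfies $|\rho_j/z_j-\1_{j=i}|\le e^{-c\zm}$;
\item $\zm\le p(\bz)\le z_i+e^{-c\zm}$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\int r^dQ_i(dr)=\infty$, the Poisson process of colour $i$ covers $\R^d$ and belongs to $WR(\bz)$ for every $\bz$ \cite[Section 3.3]{DH}. Then colour $i$ is always stable, and both item 3 and Theorem \ref{t2} below fail. If $\sum_iQ_i(\{0\})>1$ and the activities are equal, the balls of radius $0$ alone give $p\ge\zm\sum_iQ_i(\{0\})$, so item 3 fails again.
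\end{remark}

\subsection{Phase diagram}
The next theorem is the Gibbs phase rule. It says that the phase diagram is a small deformation of the one in which the largest activity wins.

\begin{theorem}\label{t2}
There exist $z_0$ and $\frac14$-Lipschitz functions $g_1,\dots,g_q:(\R^q,\|\cdot\|)\to[-1,1]$ such that, for every $\bz\in[z_0,\infty[^q$,
\[
p(\bz)=\max_j\big(z_j+g_j(\bz)\big)\qquad\text{and}\qquad\St(\bz)=\{i:\ z_i+g_i(\bz)=p(\bz)\}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For every non-empty set $S$ of colours, $\{\bz\in\,]z_0,\infty[^q:\St(\bz)=S\}$ is a non-empty Lipschitz manifold of codimension $|S|-1$. For every $z_1\ge z_0+2$ there is exactly one vector $(z_2,\dots,z_q)$ at which all $q$ colours are stable. It satisfies $|z_j-z_1|\le e^{-cz_1}$ for all $j$.
\end{corollary}

This extends the coexistence theorem of \cite{BKL} to all laws satisfying \eqref{H}. We do not claim more than Lipschitz regularity for the coexistence manifolds.

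\subsection{Number of phases}
\begin{theorem}\label{t3}
Assume that
\begin{equation}\label{R}
r^d\log r\;Q_i([r,\infty[)\longrightarrow0\qquad\text{as }r\to\infty.
\end{equation}
Then, for $\zm$ large enough, $WR(\bz)$ contains at most one $i$-phase.
\end{theorem}

Condition \eqref{R} holds if $\int r^d\log(1+r)Q_i(dr)<\infty$. It also follows from \eqref{H} if $r^dQ_i([r,\infty[)$ is eventually non-increasing. When it holds for every colour, $WR(\bz)$ has exactly $|\St(\bz)|$ extremal points at high activity. Thus $WR(\bz)$ is a singleton off the coexistence manifolds, and in the symmetric case the $q$ ergodic measures found in \cite{H18} are the only ones. Our last result shows that \eqref{R} is sharp.

\begin{theorem}\label{t4}
Let $q=2$ and $Q_2=\delta_1$. There exist a law $Q_1$ satisfying \eqref{H} and
\[
\sup_{r\ge1}\ r^d\log r\;Q_1([r,\infty[)<\infty,
\]
and activities $\bz^{(k)}$ with $z_1^{(k)}\to\infty$, such that $WR(\bz^{(k)})$ contains two distinct $1$-phases for every $k$.
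\end{theorem}

In this example $z_2^{(k)}\to0$. Its proof uses the same Peierls estimate as Theorem \ref{t1}, applied at a length scale which is exponentially large in $z_1$.

\section{Proof of Theorem \ref{t1}}\label{s4}
\subsection{A Peierls estimate without symmetry}
Two sites of $\Z^d$ are \emph{adjacent} if they are at distance one for $\|\cdot\|$, and connectedness refers to this relation. We write $\partial V$ for the set of sites of $V$ adjacent to $V^c$, and $V_n=\{1,\dots,n\}^d$. We use the following classical fact \cite{Ti}:
\begin{equation}\label{top}
\text{if $U$ and $U^c$ are connected and one of them is finite, then $\partial U$ is connected.}
\end{equation}
The \emph{hull} of a finite connected set $\gamma$ is the complement of the infinite component of $\gamma^c$. At most $(e3^d)^n$ connected sets of size $n$ contain a given site. Hence at most $n(e3^d)^n$ have it in their hull.

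A map $\sigma:\Z^d\to\{0,\dots,q\}$ is \emph{proper} if adjacent sites never carry different non-zero values. Its \emph{contours} are the components of $\{\sigma=0\}$.

\begin{lemma}\label{sea}
Let $\sigma$ be proper. Assume that its contours are finite and that every site lies in finitely many of their hulls. Then the set $E$ of sites lying in no hull, called the \emph{sea}, is connected, and $\sigma$ is a non-zero constant on it. Each component of $E^c$ is the hull of a contour.
\end{lemma}

The proof is in Section \ref{lem}. Given $\ell>0$, we define the \emph{blocks} $D_x=\ell x+[0,\ell[^d$ and put $[V]=\bigcup_{x\in V}D_x$, $\mu_V=\mu_{[V]}$ and $\pb=p\,\ell^d$.

\begin{definition}\label{cg}
A \emph{coarse-graining} consists of a length $\ell$ and of the following objects, all covariant under $\ell\Z^d$.
\begin{itemize}
\item Spins $\sigma_x\in\{0,\dots,q\}$ and indicators $n_x^i\in\{0,1\}$, $1\le i\le q$, which are functions of $\omega_{D_x}$. We require $n^i_x=0$ when $\omega_{D_x}$ is empty, and when it is authorized with $\sigma_x=i$.
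\item For every $i$ and every finite $V$, a set $A_i(V)$ of balls centred in $[V]$.
\end{itemize}
Put $N_i(V)=\sum_{x\in V}n_x^i$ and $Z_i(V,t)=\int_\A e^{-tN_i(V)}d\mu_{A_i(V)}$. The coarse-graining has \emph{parameters} $\tau,\beta,K\ge0$ if the following conditions hold.
\begin{itemize}
\item[(C0)] For $\omega\in\A$ there are disjoint sets $G_1(\omega),\dots,G_q(\omega)\subset\R^d$, covariant under all translations, such that $G_i$ contains the closure of every block of spin $i$.
\item[(C1)] If $V\cap V'=\emptyset$, no ball of $A_i(V)$ meets a ball of another colour in $A_i(V')$.
\item[(C2)] For all $i$, $V$ and $t\ge0$, $\ \int_\A e^{-tN_i(V)-KN_i(\partial V)}d\mu_V\le e^{\beta|\partial V|}Z_i(V,t)$.
\item[(C3)] In a single block, $\{\sigma_x=0\}$ has weight at most $e^{\pb-\tau}$.
\end{itemize}
\end{definition}

By (C0), $\sigma$ is proper on $\A$. One should think of $N_i$ as the number of blocks containing something foreign to phase $i$, and of $A_i(V)$ as a boundary condition. Then $\beta$ is the price of this boundary condition at a normal block, $K$ is its extra price at a foreign block, and $\tau$ is the price of a defect. It is essential that $K$ may be much larger than $\tau$.

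\begin{proposition}\label{key}
There is $C_0=C_0(d,q)$ with the following property. If a coarse-graining satisfies
\begin{equation}\label{crit}
\tau\ge C_0\big(1+\beta+\log(1+K)\big),
\end{equation}
then, for every $P\in WR(\bz)$ and every finite $S\subset\Z^d$,
\begin{equation}\label{chess}
P(\sigma=0\text{ on }S)\le e^{-\tau|S|/8}.
\end{equation}
Moreover Lemma \ref{sea} applies almost surely, and $P(0\notin E)\le e^{-\tau/16}\le1/4$. If $P$ is ergodic, the spin of the sea is deterministic. We call it the \emph{label} of $P$.
\end{proposition}

We first deduce the theorem from this proposition.

\subsection{Coarse-graining of the model}\label{ver}
By \eqref{H} there are $r_0,\kappa>0$ with $\sum_iQ_i([0,r_0[)\le1-2\kappa$. Put $\delta=r_0/\sqrt d$ and $\ell=m\delta$. We fix the integer $m$ so large that $\ell\ge2r_0$ and
\[
\sum_iQ_i(]\ell/2,\infty[)\le\kappa,\qquad\varepsilon:=4^d\sum_i\int_{r>\ell/2}r^d\,Q_i(dr)\le\frac{\kappa\delta^d}{4C_0}.
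\]
A ball is \emph{long} if its radius exceeds $\ell/2$, and \emph{short} otherwise. The long balls meeting a given closed block have $\lambda$-measure at most $\varepsilon\zm$.

Divide each block into $m^d$ \emph{cells} of side $\delta$. A cell is \emph{occupied} by colour $i$ if it contains the centre of a ball of that colour with radius in $[r_0,\ell/2]$. This ball covers the closure of the cell. Set $\sigma_x=i$ if all the cells of $D_x$ are occupied by colour $i$ and by no other colour, and $\sigma_x=0$ if there is no such $i$. Set $n_x^i=1$ if a ball of colour other than $i$ is centred in $D_x$. Then (C0) holds with $G_i=L(\omega^i)$.

Let $A_i(V)$ consist of all the balls centred in $[V]$, except the long balls which meet the closure of $[\partial V]$ and the short balls of colour other than $i$ centred in $[\partial V]$.

\emph{Condition (C1).} The long balls of $A_i(V)$ are contained in $[V\setminus\partial V]$. So every ball of $A_i(V)$ lies within distance $\ell/2$ of $[V]$, and those of colour other than $i$ lie within distance $\ell/2$ of $[V\setminus\partial V]$. Points of $[V\setminus\partial V]$ and of $[V']$ are more than $\ell$ apart, and likewise with $V$ and $V'$ exchanged. This proves (C1).

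\emph{Condition (C2).} Take $K=q\z m\ell^d$\global\let\z\relax, where we recall that $\zm$ is the largest activity, that is $K=q\,\zm\,\ell^d$. Split a configuration into its part in $A_i(V)$, its excluded long balls, and its excluded short balls in each block of $\partial V$. Drop all the constraints which involve excluded balls. The first part contributes at most $Z_i(V,t)$ and the second at most $e^{\varepsilon\zm|\partial V|}$. Each block of $\partial V$ contributes at most $1+e^{-K}e^{q\zm\ell^d}=2$. So (C2) holds with $\beta=\varepsilon\zm+\log2$.

\emph{Condition (C3).} In an authorized configuration, an occupied cell contains centres of one colour only, and cells whose closures meet cannot be occupied by different colours. Hence $\sigma_x=0$ forces an unoccupied cell. In one cell, being occupied has weight at most $qe^{\zm\delta^d}$, and being unoccupied has weight at most $e^{(1-\kappa)\zm\delta^d}$. So $\{\sigma_x=0\}$ has weight at most $m^d(q+1)^{m^d}e^{\zm\ell^d-\kappa\zm\delta^d}$. Since $p\ge\zm$, (C3) holds with
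\begin{equation}\label{tau}
\tau=\kappa\delta^d\zm/2
\end{equation}
when $\zm$ is large. By the choice of $\varepsilon$, \eqref{crit} also holds when $\zm$ is large.

Let $P$ be ergodic with label $i$. The closure of $[E]$ is a connected subset of $L(\omega^i)$ whose complement has bounded components, so $P$ is an $i$-phase. The event in item 1 requires a contour of size at least $\max(1,s/(\ell\sqrt d))$ with the site $0$ in its hull. Summing \eqref{chess} over these contours proves item 1.

By \eqref{gnz},
\[
\rho_j=z_j\int P\big(\omega\cup\{(0,r,j)\}\in\A\big)\,Q_j(dr).
\]
For $j\ne i$ this event requires $0\notin E$. For $j=i$ it fails only if one of the at most $(2+2r/\ell)^d$ blocks met by $B(0,r)$ is outside the sea. With \eqref{H} this gives item 2.

Finally apply Lemma \ref{jen} to $g_n=-2KN_i(V_n)$. Each block contributes at most $e^{z_i\ell^d}+e^{-K}$ to the integral, so
\[
\pb\le z_i\ell^d+e^{-K}+2K\,P(0\notin E).
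\]
This gives item 3 and proves the theorem. \qed

\subsection{Proof of Proposition \ref{key}}
Put $\eta=1/(1+K)$ and $\alpha=(3^d+1)(\beta+1)$, and let
\[
B(V)=e^{\pb|V|+\alpha|\partial V|}.
\]
The numerical inequalities used below follow from \eqref{crit} when $C_0$ is large.

\subsubsection{Configurations with few foreign blocks}
We claim that, for every $i$ and every finite non-empty $V$,
\begin{equation}\label{res}
\mu_V\big(\A,\ \sigma=i\text{ on }\partial V,\ N_i(V)\le\eta|V|\big)\le\tfrac12B(V).
\end{equation}
By subadditivity, the limit
\[
F(t)=\lim_{n\to\infty}n^{-d}\log\int_\A e^{-tN_i(V_n)}d\mu_{V_n}
\]
exists for $t\ge0$. It is non-negative and $1$-Lipschitz, and $F(0)=\pb$. Let $t_*$ minimise $F(t)+\eta t$ on $[0,\infty[$ and put $f=F(t_*)$. Then
\begin{equation}\label{min}
f+\eta t_*\le\pb,\qquad\qquad F(t_*+s)\ge f-\eta s\quad\text{for }s\ge0.
\end{equation}

We first bound $Z_i(V,t_*)$ from below. Finner's inequality \cite{Fi} states the following. On a finite product of finite measure spaces, let $\psi_x\ge0$ depend only on the coordinates in a set $I_x$, and let each coordinate belong to exactly $k$ of these sets. Then $\int\prod_x\psi_x^{1/k}\le\prod_x(\int\psi_x)^{1/k}$, where $\psi_x$ is integrated over the coordinates in $I_x$.

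We apply it to $\mu_{V_n}$ with $k=|V|$. Let
\[
\psi(\omega)=\1_\A(\omega_{[V]})\,e^{-t_*N_i(V)-KN_i(\partial V)}.
\]
For each $x$ such that $I_x=(V+x)\cap V_n$ is not empty, let $\psi_x$ be the translate of $\psi$ to $V+x$, evaluated with no ball centred outside $[V_n]$. Its integral is at most $\int\psi\,d\mu_V$. There are $n^d(1+o(1))$ such $x$. Each site of $V_n$ lies in $|V|$ of the sets $V+x$ and in $|\partial V|$ of their boundaries. Therefore
\[
\prod_x\psi_x^{1/|V|}\ge\1_\A\exp\Big(-\Big(t_*+K\frac{|\partial V|}{|V|}\Big)N_i(V_n)\Big).
\]
Letting $n\to\infty$ and using \eqref{min}, we get
\[
\log\int\psi\,d\mu_V\ge|V|\,F\Big(t_*+K\frac{|\partial V|}{|V|}\Big)\ge f|V|-\eta K|\partial V|.
\]
Since $\eta K\le1$, (C2) gives, for every finite $V$,
\begin{equation}\label{low}
\log Z_i(V,t_*)\ge f|V|-(\beta+1)|\partial V|.
\end{equation}

This lower bound, applied to a complementary set, gives an upper bound. We may assume $V\subset V_k$ for some $k$. Tile $V_{nk}$ with $n^d$ translates of $V_k$, remove the corresponding translates of $V$, and call $U$ what remains. By (C1),
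\[
\int_\A e^{-t_*N_i(V_{nk})}d\mu_{V_{nk}}\ge Z_i(U,t_*)\,Z_i(V,t_*)^{n^d}.
\]
We have $|U|=n^d(k^d-|V|)$ and $|\partial U|\le3^dn^d|\partial V|+O(n^{d-1})$. Apply \eqref{low} to $U$, take logarithms, divide by $n^d$ and let $n\to\infty$. The result is
\begin{equation}\label{up}
\log Z_i(V,t_*)\le f|V|+3^d(\beta+1)|\partial V|.
\end{equation}

On the event in \eqref{res} we have $N_i(\partial V)=0$, hence $\psi\ge e^{-\eta t_*|V|}$. By (C2), \eqref{up} and \eqref{min}, its weight is at most
\[
e^{\eta t_*|V|+\beta|\partial V|}Z_i(V,t_*)\le e^{-|\partial V|}B(V).
\]
This proves \eqref{res}.

\subsubsection{Arbitrary configurations}
We prove by induction on $|V|$ that, for every $\phi:\partial V\to\{1,\dots,q\}$,
\begin{equation}\label{ub}
\mu_V(\A,\ \sigma=\phi\text{ on }\partial V)\le B(V).
\end{equation}
The empty set is trivial. If $V$ is not connected, the left side is at most the product of the corresponding terms for its components, and $B(V)$ factorises. So let $V$ be connected, and consider only authorized configurations with $\sigma=\phi$ on $\partial V$.

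Let $\gamma\subset V\setminus\partial V$ be connected and non-empty. If $\gamma$ is a contour, the spins on $\partial(V\setminus\gamma)$ are non-zero. This boundary consists of $\partial V$ and at most $3^d|\gamma|$ other sites. By (C3) and the induction hypothesis, the event that $\gamma$ is a contour has weight at most
\begin{equation}\label{ext}
e^{(\pb-\tau)|\gamma|}\,q^{3^d|\gamma|}\,B(V\setminus\gamma)\le e^{-3\tau|\gamma|/4}B(V).
\end{equation}

Let $U$ be a component of $V^c$. Since $V$ is connected, so is $U^c$. By \eqref{top}, the sites of $V$ adjacent to $U$ form a connected subset of $\partial V$. We may therefore assume that $\phi$ is constant on this subset, for otherwise the weight in \eqref{ub} is zero. Extend $\sigma$ to $U$ by this constant, and call $i$ the value given to the infinite component. The extension is proper. By Lemma \ref{sea}, every site with $\sigma_x\neq i$ lies in the hull of a contour. So \eqref{ext} shows that, for each $x\in V$, the event $\{\sigma_x\ne i\}$ has weight at most
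\begin{equation}\label{one}
B(V)\sum_{n\ge1}n(e3^d)^ne^{-3\tau n/4}\le\frac\eta2B(V).
\end{equation}
If $\phi(x)\neq i$ for some $x\in\partial V$, this already proves \eqref{ub}. Otherwise, since $n_x^i\le\1_{\sigma_x\ne i}$, Markov's inequality and \eqref{one} bound the weight of $\{N_i(V)>\eta|V|\}$ by $B(V)/2$. Adding \eqref{res} gives \eqref{ub}.

\subsubsection{Passage to infinite volume}
Let $T\subset V_n$. We claim that, uniformly in $T$,
\begin{equation}\label{T}
\mu_{V_n}(\A,\ \sigma=0\text{ on }T)\le e^{\pb n^d+O(n^{d-1})}e^{-\tau|T|/4}.
\end{equation}
Let $\Gamma$ be the union of the components of $\{x\in V_n:\sigma_x=0\}\cup\partial V_n$ which meet $T\cup\partial V_n$. The boundary of $V_n\setminus\Gamma$ has at most $3^d|\Gamma|$ sites, and their spins are non-zero. Use \eqref{ub} on $V_n\setminus\Gamma$, (C3) on $\Gamma\setminus\partial V_n$, and the bound $e^{q\zm\ell^d}$ on each block of $\partial V_n$. As in \eqref{ext}, a given $\Gamma$ has weight at most $e^{\pb n^d+O(n^{d-1})}e^{-3\tau|\Gamma|/4}$. The sum of $e^{-\tau|\gamma|/4}$ over the connected sets $\gamma$ containing a given site is at most one. Since $\Gamma\supset T$,
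\[
\sum_\Gamma e^{-3\tau|\Gamma|/4}\le e^{-\tau|T|/2}\sum_\Gamma e^{-\tau|\Gamma|/4}\le e^{-\tau|T|/2}\,2^{|T|+|\partial V_n|},
\]
and \eqref{T} follows.

Now fix a finite non-empty $S$. Call a translate of $S$ \emph{bad} if it lies in $V_n$ and $\sigma=0$ on it. Let $g_n$ be the largest number of pairwise disjoint bad translates. Summing \eqref{T} over all the families of disjoint translates gives
\[
\int_\A e^{g_n}d\mu_{V_n}\le e^{\pb n^d+O(n^{d-1})}\big(1+e^{1-\tau|S|/4}\big)^{n^d}.
\]
A translate of $S$ meets at most $|S|^2$ translates, so there are at most $|S|^2g_n$ bad ones. Lemma \ref{jen} and stationarity yield
\[
P(\sigma=0\text{ on }S)\le|S|^2e^{1-\tau|S|/4}\le e^{-\tau|S|/8}.
\]

By \eqref{chess} and the bounds on the number of connected sets, all contours are almost surely finite, and the expected number of hulls containing a given site is at most $e^{-\tau/16}$. So Lemma \ref{sea} applies. By (C0), the spin of the sea is the only $i$ for which $G_i$ contains an unbounded connected set. It is therefore almost surely invariant under each translation of $\R^d$, and constant if $P$ is ergodic. \qed

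\subsection{Proof of the lemmas}\label{lem}
\subsubsection{Proof of Lemma \ref{jen}}
For bounded $\Lambda$, let $A(\omega)$ be the set of balls centred in $\Lambda$ which meet no ball of another colour in $\omega_{\Lambda^c}$. The conditional law of $\omega_\Lambda$ is $\1_\A\mu_{A(\omega)}/Z(A(\omega))$. For bounded $\Delta\supset\Lambda$, define $A_\Delta(\omega)\supset A(\omega)$ in the same way from $\omega_{\Delta\setminus\Lambda}$. Since the intensity of $P$ is at most $\lambda$,
\begin{equation}\label{theta}
\int\lambda\big(A_\Delta(\omega)\setminus A(\omega)\big)P(d\omega)\le\int_\Lambda\theta\big(\mathrm{dist}(x,\Delta^c)\big)\,dx,
\end{equation}
where
\[
\theta(s)=\sum_iz_i\int\min\Big(1,\ \lambda\{\text{balls meeting $B(0,r)$, centred at distance $\ge s$ from }0\}\Big)Q_i(dr).
\]
By \eqref{H} and dominated convergence, $\theta$ is bounded and tends to zero at infinity, uniformly for bounded $\bz$.

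Take $\Delta=\Lambda=\Lambda_n$. By Jensen's inequality and \eqref{sub}, the conditional mean of $g_n$ is at most
\[
\log\int_\A e^{g_n}d\mu_{\Lambda_n}-\log Z(\Lambda_n)+\lambda\big(A_\Delta(\omega)\setminus A(\omega)\big).
\]
By \eqref{theta} the last term has mean $o(|\Lambda_n|)$. \qed

\subsubsection{Proof of Lemma \ref{cpt}}
Let $\mu_\Lambda$ refer to the limit $\bz$. For large $n$, the law of $\omega_\Lambda$ under $P_n$ has density at most $2^{|\omega_\Lambda|}$ with respect to $\mu_\Lambda$, and this bound is integrable. Weak compactness in $L^1$ and a diagonal argument give a subsequential limit $P$. It is stationary, it is carried by $\A$, and its intensity is at most $\lambda$.

Let $f$ be bounded and local. By \eqref{sub}, replacing $A(\omega)$ by $A_\Delta(\omega)$ changes the conditional law in $\Lambda$ by at most $\lambda(A_\Delta(\omega)\setminus A(\omega))$ in total variation. After this replacement, the conditional mean of $f$ is a bounded local function. It is continuous in the activities, uniformly in $\omega$. We can thus pass to the limit in $n$, and then let $\Delta\uparrow\R^d$, using \eqref{theta} for $P_n$ and for $P$. This gives $P\in WR(\bz)$. \qed

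\subsubsection{Proof of Lemma \ref{sea}}
Distinct contours are not adjacent, so each lies in a single component of the complement of the other. Hence their hulls are either nested, or disjoint and not adjacent. The maximal hulls are therefore the components of $E^c$. The sites outside a maximal hull and adjacent to it belong to $E$, and they form a connected set by \eqref{top}. So any path between two sites of $E$ can be rerouted inside $E$. Since $\sigma$ is proper and does not vanish on $E$, it is constant there. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}
Take $z_0$ at least as large as in Theorem \ref{t1}, with $q(e^{-cz_0}+1/z_0)\le1/8$. Let $\mathcal Z_i$ be the set of $\bz\in[z_0,\infty[^q$ at which colour $i$ is stable. By Theorem \ref{t1} these sets cover $[z_0,\infty[^q$.

\subsection{The sets $\mathcal Z_i$ are closed}\label{closed}
Let $\bz^{(n)}\to\bz$ and let $P_n\in WR(\bz^{(n)})$ be ergodic with label $i$. The definition of the spins does not depend on the activities, and $P_n(\sigma_0=i)\ge3/4$. By Lemma \ref{cpt}, some $P\in WR(\bz)$ satisfies $P(\sigma_0=i)\ge3/4$. An ergodic measure with another label gives probability at most $1/4$ to this event. So some ergodic component of $P$ has label $i$.

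\subsection{Construction of the functions $g_i$}
We claim that, for $\by\in\mathcal Z_i$ and $\bz\in[z_0,\infty[^q$,
\begin{equation}\label{tan}
p(\bz)-z_i\ge p(\by)-y_i-\tfrac18\|\bz-\by\|.
\end{equation}
If $\|\bz-\by\|\ge1$, this follows from $p(\bz)\ge z_i$ and $p(\by)-y_i\le1/8$. Otherwise apply Lemma \ref{jen} to an $i$-phase at $\by$, with $g_n=\sum_j|\omega^j_{\Lambda_n}|\log(z_j/y_j)$. This gives
\[
p(\bz)\ge p(\by)+\sum_j\rho_j\log(z_j/y_j).
\]
We have $\rho_j\le y_j$ and $|y_j\log(z_j/y_j)-(z_j-y_j)|\le\|\bz-\by\|/z_0$. Item 2 of Theorem \ref{t1} now gives \eqref{tan}.

For $\bz\in\R^q$ define
\[
g_i(\bz)=\max\Big(-1,\ \sup_{\by\in\mathcal Z_i}\big[p(\by)-y_i-\tfrac14\|\bz-\by\|\big]\Big).
\]
This function is $\frac14$-Lipschitz with values in $[-1,1]$. Let $\bz\in[z_0,\infty[^q$. By \eqref{tan}, the term indexed by $\by$ is at most $p(\bz)-z_i-\frac18\|\bz-\by\|$. Also $p(\bz)-z_i\ge0$. Since $\mathcal Z_i$ is closed, we conclude that $z_i+g_i(\bz)\le p(\bz)$, with equality if and only if $\bz\in\mathcal Z_i$. Equality holds for at least one $i$, and the theorem follows. \qed

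\subsection{Proof of Corollary \ref{cor}}
By the contraction principle, $\bz\mapsto(z_i+g_i(\bz))_i$ is a bi-Lipschitz homeomorphism of $\R^q$. It moves points by at most one. On $]z_0,\infty[^q$ it transforms the condition $\St(\bz)=S$ into the condition that the largest coordinates are exactly those in $S$. This proves the first assertion.

If all colours are stable and $z_1\ge z_0+2$, item 3 of Theorem \ref{t1} gives $|z_j-z_1|\le e^{-cz_1}$, so that $\bz\in[z_0,\infty[^q$. There, all colours are stable exactly when $z_j=z_1+g_1(\bz)-g_j(\bz)$ for $j\ge2$. For fixed $z_1$ the right side is a contraction of $\R^{q-1}$ with values in $[z_0,\infty[^{q-1}$. It has a unique fixed point. \qed

\section{Proof of Theorem \ref{t3}}\label{s6}
Let $\omega$ and $\omega'$ be independent samples of two $i$-phases $P$ and $P'$. We use the coarse-graining of Section \ref{ver}, with $\tau$ given by \eqref{tau}.

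\subsection{Reduction to a percolation problem}
Join two balls of $\omega\cup\omega'$ by an edge if they meet and have different colours. By \eqref{H}, almost surely every bounded set meets finitely many balls, so this graph is locally finite. We show that $P=P'$ if all its clusters are almost surely finite.

Let $f$ be a bounded function of $\omega_\Delta$, with $\Delta$ bounded. Let $\mathcal C$ be the union of the clusters of the balls centred in $\Delta$. For bounded $\Lambda\supset\Delta$, let $F_\Lambda$ be the event that all the balls of $\mathcal C$ are centred in $\Lambda$. On $F_\Lambda$, move every ball of $\mathcal C$ to the other configuration.

This involution preserves the graph. It preserves $\mu_\Lambda\otimes\mu_\Lambda$, under which, given the union, the balls are assigned to the two configurations independently and uniformly. It also preserves the property that both configurations are authorized, which just says that every edge joins $\omega$ to $\omega'$. Conditioning on $\omega_{\Lambda^c}$ and $\omega'_{\Lambda^c}$, we see that $f(\omega)\1_{F_\Lambda}$ and $f(\omega')\1_{F_\Lambda}$ have the same mean. Letting $\Lambda\uparrow\R^d$ gives $P=P'$.

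\subsection{Covering the clusters by sparse balls}
Put $R=e^{\tau/(16d)}$, which exceeds $\ell$ for large $\zm$. A ball of colour $i$ is \emph{giant} if its radius is at least $R$. An \emph{object} is a giant ball or a finite connected subset of $\Z^d$, tagged with one of the two configurations. It is \emph{present} if it is a ball or a contour of that configuration.

Let $\nu$ be the measure on objects which, for each tag, equals $\lambda$ on giant balls and gives mass $e^{-\tau|\gamma|/8}$ to a set $\gamma$. Giant balls do not affect the spins, and distinct contours of one configuration are disjoint. So \eqref{gnz}, \eqref{chess} and independence give, for every set $W$ of $n$-tuples of objects,
\begin{equation}\label{fm}
\mathbb P\big(\text{$W$ contains a tuple of distinct present objects}\big)\le\nu^{\otimes n}(W).
\end{equation}

The \emph{shadow} of a giant ball is the ball itself. The shadow of $\gamma$ is the ball of radius $2R+\ell\sqrt d\,|\gamma|$ around the centre of its lexicographically first block. A ball of colour other than $i$ avoids the sea of its own configuration, so it lies in the blocks of the hull of a contour. The shadow of this contour contains the ball, and also every non-giant ball of colour $i$ which meets it. Every edge has an endpoint of colour other than $i$. Hence an infinite cluster yields an unbounded continuous path covered by shadows of present objects.

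Let $L_k=100^kR$ and $\Box(x,s)=x+[-s,s]^d$. Let $\varepsilon_k$ be the supremum over $x$ of the $\nu$-measure of the objects whose shadow meets $\Box(x,2L_{k+1})$ and has radius in $[L_k,L_{k+1}[$. Giant balls contribute at most
\[
C\zm L_k^d\,Q_i([L_k,\infty[)\le CL_k^d\log L_k\;Q_i([L_k,\infty[),
\]
because $\zm\le C\log R$. The contributions of the sets $\gamma$, summed over $k$, are at most
\[
C\sum_{n\ge1}(R+n)^d(e3^d)^ne^{-\tau n/8}\le Ce^{-\tau/16}.
\]
Therefore $\sum_k\varepsilon_k<\infty$ by \eqref{H}, and $\sup_k\varepsilon_k\to0$ as $\zm\to\infty$ by \eqref{R}.

\subsection{The shadows do not percolate}
We adapt the argument of \cite{Go}, with \eqref{fm} in place of independence. Say that an event has \emph{cost} at most $a$ if there are sets $W_n$ of $n$-tuples with $\sum_n\nu^{\otimes n}(W_n)\le a$ such that, whenever the event occurs, some $W_n$ contains a tuple of distinct present objects. By \eqref{fm}, such an event has probability at most $a$.

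For $x\in L_k\Z^d$, let $H_k(x)$ be the event that some continuous path from $\Box(x,L_k)$ to the boundary of $\Box(x,2L_k)$ stays in the latter cube and is covered by present shadows of radius less than $L_k$. Define
\[
a_0=0,\qquad a_{k+1}=\chi a_k^2+\varepsilon_k,\qquad\text{where }\chi=401^{2d}.
\]
We show by induction that $H_k(x)$ has cost at most $a_k$, using only objects whose shadow meets $\Box(x,2L_k)$ and has radius less than $L_k$.

The event $H_0(x)$ is empty. Suppose that $H_{k+1}(x)$ occurs. Either a present shadow with radius in $[L_k,L_{k+1}[$ meets $\Box(x,2L_{k+1})$, which costs at most $\varepsilon_k$, or the path is covered by shadows of radius less than $L_k$. In the second case, take points of the path at distances $120L_k$ and $180L_k$ from $x$ for $\|\cdot\|$, and let $y,y'$ be nearest points of $L_k\Z^d$. Then $H_k(y)$ and $H_k(y')$ occur, and $\Box(y,2L_k)$ and $\Box(y',2L_k)$ lie in $\Box(x,2L_{k+1})$. Since $\|y-y'\|\ge59L_k$, the two events use different objects. Concatenating tuples shows that their intersection has cost at most $a_k^2$. There are at most $\chi$ pairs $(y,y')$, which completes the induction.

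For large $\zm$ we have $\sup_k\varepsilon_k\le1/(4\chi)$. Then $a_k\le1/(2\chi)$ and $a_{k+1}\le a_k/2+\varepsilon_k$ for all $k$, so $a_k\to0$. The probability that an unbounded covered path starts in $\Box(0,L_k)$ is at most $a_k+\sum_{j\ge k}\varepsilon_j$. These events increase with $k$ and the bound tends to zero, so there is almost surely no such path. \qed

\section{Proof of Theorem \ref{t4}}\label{s7}
\subsection{The law $Q_1$}
Let $v_d$ be the volume of the unit ball, $b=2^{d+1}v_d$ and $m=\lceil4\sqrt d\,\rceil$. Let $M$ be a large constant, depending only on $d$ and fixed below. Starting from a large number $u_1$, define for $k\ge1$
\[
R_k=e^{2bu_k},\qquad u_{k+1}=R_k+1,\qquad w_k=\frac{M}{u_k}\Big(\frac{m}{2R_k}\Big)^d.
\]
We take $u_1$ so large that $\sum_{k\ge1}w_kR_k^d\le1$ and $\sum_{j\ge k}w_j\le2w_k$ for $k\ge1$. Put $R_0=1$, $w_0=1-\sum_{k\ge1}w_k$ and $Q_1=\sum_{k\ge0}w_k\delta_{R_k}$. Then $\int r^dQ_1(dr)\le2$. For $R_{k-1}<r\le R_k$ we have $r^d\log r\,Q_1([r,\infty[)\le4bM(m/2)^d$, as required.

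Fix a large $k$ and write $u=u_k$ and $R=R_k$. We use blocks of side $\ell=2R$ and cells of side $\delta=\ell/m$. Balls of colour $1$ are \emph{small}, \emph{medium} or \emph{huge} according to whether their radius is less than, equal to or greater than $R$. Balls of colour $2$ are called \emph{islands}. A small ball meets an island only if their centres are within distance $R_{k-1}+1=u$.

Take $z_1=u$. The medium balls centred in a cell then have measure $M$. The small balls meeting a given island have measure
\[
h=u\sum_{j<k}w_jv_d(R_j+1)^d\le bu.
\]
Take $z_2=\xi e^h\delta^{-d}$, with $\xi\in[M/2,2M]$. As $k\to\infty$, uniformly in $\xi$,
\begin{equation}\label{small}
z_2u^d\to0,\qquad z_2u\ell^{d-1}\to0,\qquad z_2^2u^d\ell^d\to0 .
\end{equation}
The huge balls meeting a closed block have measure $O(u\sum_{j>k}1/u_j)=o(1)$.

\subsection{Effective activity of the islands}
Let $U$ be a cell or a block. A small ball is \emph{deep} in $U$ if it is centred in $U$ at distance more than $u$ from $U^c$. Let $s_U$ be the measure of these balls, and let $J_U$ be the set formed by them and by the islands centred in $U$. We claim that
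\begin{equation}\label{isl}
Z(J_U)\le\exp\big(s_U+\xi|U|\delta^{-d}+o(1)\big).
\end{equation}
Integrating out the deep balls gives the factor $e^{s_U-H(\omega^2)}$, where $H(\omega^2)$ is the measure of the deep balls which meet an island. Link islands whose centres are within distance $2u$. Then $H$ is additive over the resulting clusters. It equals $h$ for a single island centred at distance more than $2u$ from $U^c$, and it is always non-negative.

Sum over the partitions into clusters, dropping the condition that different clusters are not linked. Bound the connectedness of a cluster of size $n$ by a sum over the $n^{n-2}$ labelled trees. This gives
\[
\log Z(J_U)\le s_U+z_2e^{-h}|U|+4dz_2u\ell^{d-1}+|U|\sum_{n\ge2}\frac{n^{n-2}}{n!}z_2^n\big(v_d(2u)^d\big)^{n-1},
\]
and \eqref{isl} follows from \eqref{small}.

Let $s$ be the measure of the small balls centred in a cell. We have
\begin{equation}\label{plow}
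p\,\delta^d\ge s+\max(M,\xi).
\end{equation}
For the term $M$, keep only colour $1$. For the term $\xi$, keep only small balls and islands, and note that $n$ islands exclude small balls of measure at most $nh$.

\subsection{A second coarse-graining}
A cell has \emph{type} $1$ if it contains the centre of a medium ball, and type $2$ if it contains the centre of an island. Set $\sigma_x=i$ if all the cells of $D_x$ have type $i$ and not the other type, and $\sigma_x=0$ if there is no such $i$. Set $n_x^1=1$ if an island is centred in $D_x$, and $n_x^2=1$ if a medium ball is centred in $D_x$. Let $G_1$ and $G_2$ be the unions of the balls of radius $R/2$ around the centres of the medium balls and of the islands respectively. These sets are disjoint on $\A$, and $\sqrt d\,\delta\le R/2$. So (C0) holds, and on $\A$ a block of spin $0$ contains a cell with no type.

Start from all the balls centred in $[V]$ and remove the huge balls which meet the closure of $[\partial V]$. To obtain $A_1(V)$, remove also the islands centred in $[\partial V]$. To obtain $A_2(V)$, remove instead the medium balls centred in $[\partial V]$ and the islands centred within distance $u$ of $[V]^c$. The remaining huge balls lie in $[V\setminus\partial V]$, and $\ell\ge R+1$. So (C1) holds.

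We check (C2) with $K=3Mm^d$ and $\beta=1$. For $i=2$ we argue as in Section \ref{ver}. The removed medium balls contribute at most $2$ per block of $\partial V$, and the other removed balls have measure $o(1)$ per block.

For $i=1$, integrate separately over $J_{D_x}$ for each $x\in\partial V$. By \eqref{isl},
\[
\int_\A e^{-Kn_x^1}d\mu_{J_{D_x}}\le e^{s_{D_x}}\big(1+e^{-K+2Mm^d+o(1)}\big)\le2e^{s_{D_x}}.
\]
The small balls which are deep in $D_x$ belong to $A_1(V)$ and meet no island of $A_1(V)$. They contribute exactly the factor $e^{s_{D_x}}$ to $Z_1(V,t)$. This gives (C2).

By \eqref{sub} and \eqref{isl}, in a single cell the events ``no type'', ``type $1$'' and ``type $2$'' have weights at most
\begin{equation}\label{cell}
e^{s+o(1)},\qquad e^{s+M+o(1)},\qquad e^{s+\xi+o(1)}
\end{equation}
respectively. With \eqref{plow}, this shows that a block has total weight at most $4^{m^d}e^{\pb}$, and that $\{\sigma_x=0\}$ has weight at most $m^d4^{m^d}e^{\pb-M}$. We fix $M$ so large that (C3) and \eqref{crit} hold with $\tau=M/2$, and that $M\ge4\log(1+4^{m^d})$. Proposition \ref{key} then applies for all $\xi\in[M/2,2M]$ when $k$ is large.

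\subsection{Coexistence}
Let $I_i$ be the set of $\xi\in[M/2,2M]$ for which some ergodic Widom-Rowlinson measure has label $i$ in this coarse-graining. The sets $I_1$ and $I_2$ cover the interval, and they are closed by the argument of Section \ref{closed}.

Let $(\xi,i)$ be $(M/2,2)$ or $(2M,1)$. By \eqref{cell} and \eqref{plow}, the event $\{\sigma_x=i\}$ has weight at most $e^{\pb-M/2}$ in a block. Apply Lemma \ref{jen} with $g_n=-\frac M2|\{x\in V_n:\sigma_x\ne i\}|$. Every $P\in WR(\bz)$ satisfies
\[
-\frac M2P(\sigma_0\ne i)\le-\frac M2+\log\big(1+4^{m^d}\big).
\]
So $P(\sigma_0\neq i)\ge1/2$, and $P$ cannot have label $i$.

Hence $M/2\in I_1$ and $2M\in I_2$. By connectedness, some $\xi$ belongs to both sets, and at the corresponding activities there are two distinct ergodic measures. As $k\to\infty$ we have $z_1=u_k\to\infty$ and $z_2\to0$. By item 3 of Theorem \ref{t1}, both measures are $1$-phases for large $k$. Discarding finitely many values of $k$ proves the theorem. \qed

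\end{document}
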